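\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\Omega}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\vphi}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\ove}{\overline}
\newcommand{\proof}{\noindent Proof: }
\newcommand{\fin}{\hfill$\blacktriangleright$\medskip}
\numberwithin{equation}{section}
\title{Global subextension of plurisubharmonic functions\\ by counting polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

B. Josefson proved in 1978 that a locally pluripolar set is globally pluripolar, by constructing polynomials which are small where a given holomorphic function is small (see [Jo]).

A finer question is whether a plurisubharmonic function $\vphi$ on a domain $\W\subset\C^n$ has a subextension, that is, a plurisubharmonic function $u\not\equiv-\infty$ on a larger domain with $u\le\vphi$ on $\W$. H. El Mir showed in 1980 that this can fail, but that entire subextensions exist once the singularities of $\vphi$ are suitably weakened (see [El]). H. Alexander and B.A. Taylor generalized his result in 1984 (see [Al-Ta]).

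In 2003 U. Cegrell and A. Zeriahi found that no weakening is needed for functions of the class $\F(\W)$, which subextend to every larger bounded hyperconvex domain (see [Ce-Ze]).

The global statement is the main theorem of U. Cegrell, S. Ko\l odziej and A. Zeriahi ([CKZ 1], Theorem 5.1): a function $\vphi\in\F(\W)$ of total Monge-Amp\`ere mass $\gamma^n$ has an entire subextension $u$ which grows at most like $\gamma\log|z|$ and satisfies $\max_{\ove\W}u=0$. Their proof truncates the Monge-Amp\`ere measure by means of Cegrell's decomposition theorem. It then solves the Monge-Amp\`ere equation for the truncated measures, both in $\W$ and in $\C^n$, and applies the comparison principle to the two solutions.

The same authors gave in 2011 a second proof, in the setting of compact K\"ahler manifolds ([CKZ 2], \S 4.2). It rests on the comparison principle and on the Guedj-Zeriahi solution of the Monge-Amp\`ere equation in finite energy classes (see [Gu-Ze]). That work has recently been adapted to $m$-subharmonic functions (see [Am-El]).

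The purpose of this note is to prove the theorem of [CKZ 1] by a dimension count. No equation is solved, not even the homogeneous one on which balayage and the theory of extremal functions depend. Capacities and the comparison principle are not used either. About the Monge-Amp\`ere operator we need only its definition and its continuity along decreasing sequences.

The idea is as follows. The polynomials of degree at most $k\tau$ form a space of dimension at least $(k\tau)^n/n!$, and this dimension is the integral of a weighted Bergman function. By the submean inequality, a compact set contributes asymptotically at most $k^n/n!$ times the Monge-Amp\`ere mass of the weight on that set. If $\tau>\gamma$, part of the dimension must therefore sit near the boundary. This gives a polynomial $P$ such that $k^{-1}\log|P|$ lies almost below the weight on the compact set and is almost $0$, or larger, at some point of $\W$.

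The pointwise bound for the Bergman function is R. Berman's local form ([Ber 1]) of J.-P. Demailly's holomorphic Morse inequalities ([De]). The work closest in method is [Ber 2], \S 3, where Berman compares this bound with the dimension of spaces of polynomials in order to identify weighted equilibrium measures. We reprove the bound in a few lines. What appears to be new is that this comparison alone produces subextensions.

In section 2 we fix the notation and check that the masses of the approximants of $\vphi$ do not exceed $\gamma^n$.

In section 3 we carry out the count for a smooth weight.

In section 4 we deduce the theorem by smoothing and passing to the limit.

\section{Plurisubharmonic functions of finite Monge-Amp\`ere mass}

We write $\lambda$ for Lebesgue measure and use the normalization $dd^c=\frac{i}{\pi}\partial\bar\partial$. Thus $(dd^c\log^+|z|)^n$ has mass $1$, and for $\psi$ of class $C^2$
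\begin{equation}\label{eq:det}
(dd^c\psi)^n=n!\,\Bigl(\frac2\pi\Bigr)^n\det\Bigl(\frac{\partial^2\psi}{\partial z_j\partial\bar z_l}\Bigr)\,d\lambda .
\end{equation}
For locally bounded plurisubharmonic functions, the products $dd^cv_1\wedge\dots\wedge dd^cv_p$ are defined inductively by $dd^cv\wedge T:=dd^c(vT)$. They are closed positive currents, symmetric in the $v_i$. If $v_j$ decreases to a locally bounded plurisubharmonic function $v$, then $(dd^cv_j)^n\to(dd^cv)^n$ weakly (see [Be-Ta]).

Let $\W\Subset\C^n$ be a hyperconvex domain, so that there is a continuous plurisubharmonic function $\rho<0$ on $\W$ tending to $0$ at $\partial\W$. The class $\E_0(\W)$ consists of the bounded plurisubharmonic functions $v\le0$ which tend to $0$ at $\partial\W$ and have $\int_\W(dd^cv)^n<+\infty$. A plurisubharmonic function $\vphi$ belongs to $\F(\W)$ if it is the limit of a decreasing sequence $(\vphi_j)$ in $\E_0(\W)$ with $\sup_j\int_\W(dd^c\vphi_j)^n<+\infty$. We call $(\vphi_j)$ a defining sequence. The measure $(dd^c\vphi)^n$ is by definition the weak limit of the measures $(dd^c\vphi_j)^n$ (see [Ce]).

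The next fact is due to Cegrell ([Ce], \S 5). It serves only to identify the growth constant, and we include the usual integration by parts for completeness.

\begin{lem}\label{lem:mass}
If $(\vphi_j)$ is a defining sequence for $\vphi\in\F(\W)$, then $\int_\W(dd^c\vphi_j)^n\le\int_\W(dd^c\vphi)^n$ for every $j$.
\end{lem}

\proof Put $h:=\max\{m\rho,-1\}$ with $m>0$. Fix $i\ge j$ and $\vep>0$, and let $v:=\max\{\vphi_j,\vphi_i+\vep\}$. The function $g:=v-\vphi_i-\vep$ is nonnegative with compact support in $\W$, and
$$(dd^cv)^n-(dd^c\vphi_i)^n=dd^c(gT),\qquad T:=\sum_{p=0}^{n-1}(dd^cv)^p\wedge(dd^c\vphi_i)^{n-1-p}.$$
If $\tilde h$ is smooth and plurisubharmonic near the support of $g$, then $\int\tilde h\,dd^c(gT)=\int g\,dd^c\tilde h\wedge T\ge0$. Regularizing $h$ by convolution, we get $\int_\W|h|(dd^cv)^n\le\int_\W|h|(dd^c\vphi_i)^n$. Since $v\searrow\vphi_j$ as $\vep\searrow0$, it follows that
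$$\int_\W|h|\,(dd^c\vphi_j)^n\le\int_\W|h|\,(dd^c\vphi_i)^n .$$
The function $h$ is continuous and vanishes at the boundary, and the masses are bounded. So, as $i\to+\infty$, the right hand side tends to $\int_\W|h|(dd^c\vphi)^n\le\int_\W(dd^c\vphi)^n$. Finally $|h|\nearrow1$ as $m\to+\infty$. \fin

\section{Polynomial minorants of smooth plurisubharmonic functions}

The following proposition takes the place of the Monge-Amp\`ere equation. Its proof uses no pluripotential theory.

\begin{prop}\label{prop:count}
Let $\psi$ be a bounded plurisubharmonic function of class $C^2$ on a bounded open set $D\subset\C^n$. Let $K\subset D$ be compact and let $\tau>0$ satisfy
$$\int_K(dd^c\psi)^n<\tau^n .$$
Then for every $\vep>0$ there are an integer $k\ge1$, a polynomial $P$ of degree at most $k\tau$ and a point $a\in D\setminus K$ such that
$$\frac1k\log|P|\le\psi+\vep\ \text{ on }K,\qquad \frac1k\log|P(a)|\ge\psi(a).$$
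\end{prop}

\proof 1) Give the space of polynomials of degree at most $k\tau$ the norm $\|P\|^2:=\int_D|P|^2e^{-2k\psi}d\lambda$. Take an orthonormal basis $P_1,\dots,P_N$ and set $B_k:=e^{-2k\psi}\sum_i|P_i|^2$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:extr}
B_k(z)=\max_{\|P\|=1}|P(z)|^2e^{-2k\psi(z)},\qquad z\in D,
\end{equation}
and by orthonormality,
\begin{equation}\label{eq:dim}
\int_DB_k\,d\lambda=N=\binom{\lfloor k\tau\rfloor+n}{n}\ge\frac{(k\tau)^n}{n!}.
\end{equation}

2) We now bound $B_k$ on $K$. Consider the positive definite hermitian forms
$$A_z(w):=\sum_{j,l}\frac{\partial^2\psi}{\partial z_j\partial\bar z_l}(z)\,w_j\bar w_l+\eta|w|^2,\qquad z\in K.$$
By (\ref{eq:det}) and the hypothesis, we can fix $\eta>0$ so small that
\begin{equation}\label{eq:gap}
\Bigl(\frac2\pi\Bigr)^n\int_K\det A_z\,d\lambda(z)<\frac{\tau^n}{n!}.
\end{equation}
Taylor's formula gives $r>0$ such that, for all $z\in K$ and $|w|<r$, we have $z+w\in D$ and
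$$\psi(z+w)\le\psi(z)+\mathrm{Re}\,q_z(w)+A_z(w),$$
where $q_z$ is a holomorphic polynomial with $q_z(0)=0$. For $z\in K$ and a polynomial $P$, put $f(w):=P(z+w)e^{-kq_z(w)}$. Then
\begin{align*}
\|P\|^2&\ge e^{-2k\psi(z)}\int_{|w|<r}|f(w)|^2e^{-2kA_z(w)}d\lambda(w)\\
&\ge e^{-2k\psi(z)}|P(z)|^2\int_{|w|<r}e^{-2kA_z(w)}d\lambda(w).
\end{align*}
The second inequality holds because the ball and $A_z$ are invariant under $w\mapsto e^{i\theta}w$, while the mean of $|f(e^{i\theta}w)|^2$ over $\theta$ is at least $|f(0)|^2$. Rescaling $w$ and using (\ref{eq:extr}), we obtain
\begin{equation}\label{eq:morse}
k^{-n}B_k(z)\le b_k(z):=\Bigl(\int_{|w|<r\sqrt k}e^{-2A_z(w)}d\lambda(w)\Bigr)^{-1},\qquad z\in K.
\end{equation}
The functions $b_k$ are continuous on $K$ and decrease to the reciprocal of the full Gaussian integral, which is $(2/\pi)^n\det A_z$. In particular $B_k\le Ck^n$ on $K$, with $C$ independent of $k$.

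3) By (\ref{eq:gap}), (\ref{eq:morse}) and dominated convergence,
$$\limsup_{k\to+\infty}k^{-n}\int_KB_k\,d\lambda<\frac{\tau^n}{n!}.$$
Comparing with (\ref{eq:dim}), we see that $\int_{D\setminus K}B_k\,d\lambda\to+\infty$. Since $D$ has finite volume, for every large $k$ there is a point $a\in D\setminus K$ with $B_k(a)\ge1$. Let $P$ attain the maximum in (\ref{eq:extr}) at $a$. Then
$$|P(a)|^2e^{-2k\psi(a)}\ge1,\qquad |P|^2e^{-2k\psi}\le B_k\le Ck^n\ \text{ on }K,$$
and it remains to take $k$ so large that $Ck^n\le e^{2k\vep}$. \fin

\section{Global subextension with logarithmic growth}

For $\gamma\ge0$, the Lelong class $\mathcal L_\gamma(\C^n)$ is the set of plurisubharmonic functions $u\not\equiv-\infty$ on $\C^n$ such that
$$\limsup_{r\to+\infty}\frac{\max_{|z|=r}u(z)}{\log r}\le\gamma.$$
We are ready to prove the theorem of Cegrell, Ko\l odziej and Zeriahi.

\begin{thm}\label{thm:main}
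Suppose that $\vphi\in\F(\W)$, where $\W\Subset\C^n$ is a hyperconvex domain, and put $\gamma:=\bigl(\int_\W(dd^c\vphi)^n\bigr)^{1/n}$. Then some $u\in\mathcal L_\gamma(\C^n)$ satisfies
$$u\le\vphi\ \text{ on }\W,\qquad\max_{\ove\W}u=0 .$$
\end{thm}

\proof 1) We first smooth a defining sequence $(\vphi_j)$ of $\vphi$. Put $\tau_j:=\gamma+1/j$. Choose increasing compact sets $K_j\subset\W$, whose interiors cover $\W$, such that $\vphi_j\ge-1/j$ on $\W\setminus K_j$. Let $\chi_\delta$ be the standard radial smoothing kernels. The functions $\vphi_j*\chi_\delta$ decrease to $\vphi_j$ as $\delta\searrow0$, so weak convergence and Lemma \ref{lem:mass} give
$$\limsup_{\delta\to0}\int_{K_j}\bigl(dd^c(\vphi_j*\chi_\delta)\bigr)^n\le\int_{K_j}(dd^c\vphi_j)^n\le\gamma^n .$$
Hence we can choose $\delta_j\searrow0$ such that $D_j:=\{z\in\W\,;\,\mathrm{dist}(z,\partial\W)>\delta_j\}$ contains $K_j$ and $\psi_j:=\vphi_j*\chi_{\delta_j}$ satisfies $\int_{K_j}(dd^c\psi_j)^n<\tau_j^n$. The function $\psi_j$ is smooth, bounded and plurisubharmonic on $D_j$. For $i\ge j$ we have $\vphi_i\le\psi_i\le\vphi_j*\chi_{\delta_i}\le\psi_j$ on $D_j$, so $\psi_j\searrow\vphi$.

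2) Apply Proposition \ref{prop:count} to $\psi_j,D_j,K_j,\tau_j$ with $\vep=1/j$. We get a function $v_j=k^{-1}\log|P|$, with $\deg P\le k\tau_j$, and a point $a_j\in D_j\setminus K_j$ such that
$$v_j\le\psi_j+1/j\ \text{ on }K_j,\qquad v_j(a_j)\ge\psi_j(a_j)\ge\vphi_j(a_j)\ge-1/j .$$
Therefore $u_j:=v_j-\max_{\ove\W}v_j$ satisfies
\begin{equation}\label{eq:below}
\max_{\ove\W}u_j=0,\qquad u_j\le\psi_j+2/j\ \text{ on }K_j .
\end{equation}
Fix a ball $B(z_0,R)\subset\W$. Since $u_j\le0$ on this ball, the maximum principle for $\zeta^{-\deg P}P(z_0+\zeta\xi)$ on $|\zeta|\ge R$, where $|\xi|=1$, gives
\begin{equation}\label{eq:growth}
u_j(z)\le\tau_j\log^+\frac{|z-z_0|}{R},\qquad z\in\C^n .
\end{equation}

3) As in [CKZ 1], we conclude by taking an upper limit. By (\ref{eq:growth}), the upper semicontinuous regularizations $U_j:=(\sup_{i\ge j}u_i)^*$ are plurisubharmonic on $\C^n$. They decrease to a function $U$. The sets $\{z\in\ove\W\,;\,U_j(z)\ge0\}$ are compact, nonempty and decreasing, so they have a common point. Thus $M:=\max_{\ove\W}U\ge0$, and in particular $U$ is plurisubharmonic and not identically $-\infty$.

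The upper bounds in (\ref{eq:below}) and (\ref{eq:growth}) are continuous and decrease with $j$. So $U_j$ satisfies the first on the interior of $K_j$ and the second on $\C^n$. Letting $j\to+\infty$ we find
$$U\le\vphi\ \text{ on }\W,\qquad U(z)\le\gamma\log^+\frac{|z-z_0|}{R}\ \text{ on }\C^n .$$
The function $u:=U-M$ has all the required properties. \fin

\noindent{\bf Remarks:} 1) Proposition \ref{prop:count} is a complex counterpart of the argument behind Alexandrov's maximum principle. There, a convex function whose gradient image has small volume must omit some small slope, and an affine function with that slope touches it from below at the boundary. Here the functions $k^{-1}\log|P|$ replace the affine functions, and the dimension of a space of polynomials replaces the volume of a set of slopes.

\noindent 2) The paper [CKZ 1] also contains a separate result (Theorem 5.3) on the Monge-Amp\`ere measure of a subextension when $(dd^c\vphi)^n$ vanishes on pluripolar sets. That result is not treated here.

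\medskip
\noindent{\bf Example:} The following standard example shows that the count gives the best possible constant. On the unit ball, $\vphi=\gamma\log|z|$ belongs to $\F$ and has mass $\gamma^n$. If $u$ is an entire subextension, the convex function $t\mapsto\max_{|z|=e^t}u$ is at most $\gamma t$ for $t<0$. Its slope is therefore everywhere at least $\gamma$, so $u\notin\mathcal L_{\gamma'}(\C^n)$ when $\gamma'<\gamma$.

\begin{thebibliography}{CKZ 22}
\bibitem[Al-Ta]{AT} H. Alexander, B.A. Taylor, \emph{Comparison of two capacities in $\C^n$}, Math. Z. 186 (1984), 407--417.
\bibitem[Am-El]{AE} H. Amal, A. El-Gasmi, \emph{Maximal subextension of $m$-subharmonic functions}, arXiv:2607.19132 (2026).
\bibitem[Be-Ta]{BT} E. Bedford, B.A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.
\bibitem[Ber 1]{B1} R. Berman, \emph{Bergman kernels and local holomorphic Morse inequalities}, Math. Z. 248 (2004), 325--344.
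\bibitem[Ber 2]{B2} R. Berman, \emph{Bergman kernels for weighted polynomials and weighted equilibrium measures of $\C^n$}, Indiana Univ. Math. J. 58 (2009), 1921--1946; arXiv:math/0702357.
\bibitem[Ce]{Ce} U. Cegrell, \emph{The general definition of the complex Monge-Amp\`ere operator}, Ann. Inst. Fourier 54 (2004), 159--179.
\bibitem[CKZ 1]{CKZ1} U. Cegrell, S. Ko\l odziej, A. Zeriahi, \emph{Subextension of plurisubharmonic functions with weak singularities}, Math. Z. 250 (2005), 7--22; arXiv:math/0409302.
\bibitem[CKZ 2]{CKZ2} U. Cegrell, S. Ko\l odziej, A. Zeriahi, \emph{Maximal subextensions of plurisubharmonic functions}, Ann. Fac. Sci. Toulouse Math. (6) 20 (2011), no. S2, 101--122; arXiv:1009.4605.
\bibitem[Ce-Ze]{CZ} U. Cegrell, A. Zeriahi, \emph{Subextension of plurisubharmonic functions with bounded Monge-Amp\`ere mass}, C. R. Math. Acad. Sci. Paris 336 (2003), 305--308.
\bibitem[De]{De} J.-P. Demailly, \emph{Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie}, Ann. Inst. Fourier 35 (1985), no. 4, 189--229.
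\bibitem[El]{El} H. El Mir, \emph{Fonctions plurisousharmoniques et ensembles polaires}, S\'eminaire Lelong-Skoda, Lecture Notes in Math. 822, Springer (1980), 61--76.
\bibitem[Gu-Ze]{GZ} V. Guedj, A. Zeriahi, \emph{The weighted Monge-Amp\`ere energy of quasiplurisubharmonic functions}, J. Funct. Anal. 250 (2007), 442--482.
\bibitem[Jo]{Jo} B. Josefson, \emph{On the equivalence between locally polar and globally polar sets for plurisubharmonic functions on $\C^n$}, Ark. Mat. 16 (1978), 109--115.
\end{thebibliography}

\end{document}
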